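\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\be}{{\bf e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Variation diminishing for toric patches]{Variation diminishing for toric patches\\
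and Descartes' rule on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the variation diminishing property of B\'ezier curves, in an averaged form, to toric patches of every dimension. The weights of a patch determine a random regular control polytope, and the tangent elements of the patch are averages of its faces. It follows that the supremum over all weights of the area of a patch is exactly the largest area of a regular control polytope. The same holds for the integrated number of crossings with parallel lines and for all non-negative rank-one convex energies. The method also shows that the multivariate Descartes rule conjectured by Itenberg and Roy, which fails for individual systems, is true and sharp after averaging over one scalar in each equation.
\end{abstract}
\maketitle

\section*{Introduction}

A B\'ezier curve crosses a hyperplane no more often than its control polygon does. This \emph{variation diminishing property} is Descartes' rule of signs in geometric form. It implies that the curve is no longer than the polygon, whatever the weights may be.

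Both forms of this statement have resisted generalization to several variables. Prautzsch and Gallagher~\cite{PG} gave counterexamples to natural versions for surfaces. Goodman~\cite{Go} bounded integrals of derivatives of a scalar Bernstein polynomial on a triangle in terms of its control net, but Bernstein polynomials do not diminish surface area~\cite{Pr}. On the algebraic side, Itenberg and Roy~\cite{IR} conjectured that a polynomial system with given exponents and signs has no more non-degenerate positive solutions than can be produced by combinatorial patchworking. Li and Wang~\cite{LW} disproved this.

A surface has many control nets, and one must first decide which to compare it with. Craciun, Garc\'ia-Puente, and Sottile~\cite{CGS} singled out the \emph{regular control polytopes} of a toric patch~\cite{Kr} and showed that they arise as limits when the weights degenerate. All limits were later determined in~\cite{GSZ,PSV}. These results concern extreme weights. We show that regular control polytopes govern the patch for \emph{all} weights.

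Divide the weights by independent exponential random variables and take logarithms. The resulting lifting function gives a random regular control polytope. We prove that the tangent elements of the patch are averages of the faces of this polytope. Hence the area of the patch is at most the expected area of the polytope, and the best bound valid for all weights is exactly the largest area of a regular control polytope. There are equally sharp bounds for crossings with lines, for folding, and for elastic energies. They hold in every dimension, and they apply to rational B\'ezier triangles and tensor product patches. The compatibility condition for injectivity in~\cite{CGS} reappears as the case of equality.

The same mechanism repairs the conjecture of Itenberg and Roy. Write each equation as $P_i=Q_i$, where both sides have positive coefficients, and count the positive solutions of
\[
  (1-y_i)P_i\ =\ y_iQ_i\,,\qquad i=1,\dotsc,d\,.
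\]
We prove that the average of this count over $y\in(0,1)^d$ is at most the conjectured bound, and that no smaller number will do for any choice of exponents and signs.

Sign rules for individual systems are known for uniqueness~\cite{CGS,MFR}, for circuits~\cite{BDF}, and for the topological degree~\cite{Bi26b}, and Bihan~\cite{Bi26a} has refined the general fewnomial bound using signs. Expected numbers of positive solutions were bounded in~\cite{BET,Bu,ETT} for centered Gaussian coefficients, a model in which the signs are random. Here the signs are fixed and only $d$ parameters vary. Some averaging is unavoidable, both for patches and for systems, and we obtain no new bound on the largest number of solutions of a single system.

Our tools are classical. Selecting an index by comparing exponential variables is the Gumbel-max method of discrete choice theory~\cite{Mc}. Buchbinder, Naor, and Schwartz~\cite{BNS} used it to partition a simplex and estimated the probability that a segment is cut. Pushing a surface into a skeleton from a randomly chosen center goes back to Federer and Fleming~\cite{FF}. We combine these ideas with Whitney's differential forms~\cite{Wh} and with the Cauchy--Binet expansion used in~\cite{CF,CGS}.

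Section~\ref{S:defs} fixes notation and gives two examples that limit what can be true. Section~\ref{S:random} introduces the random control polytope. The variation diminishing theorems are in Sect.~\ref{S:VD}, and Descartes' rule is in Sect.~\ref{S:Descartes}. Two calculations are deferred to Appendices~\ref{A:ties} and~\ref{A:rank}.

\section{Toric Patches and Control Polytopes}\label{S:defs}

Let $\cA\subset\R^d$ be a finite set whose convex hull $\Delta$ has dimension $d\geq1$. Its points need not have integer coordinates. Given weights $w\in\R^\cA_>$ and control points $\cB=\{\bb_\ba\mid\ba\in\cA\}\subset\R^n$, where $n\geq d$, define
\begin{equation}\label{E:patch}
  z_\ba(u)\ :=\ \frac{w_\ba e^{\ba\cdot u}}{\sum_{\ba'\in\cA}w_{\ba'}e^{\ba'\cdot u}}
  \qquad\mbox{and}\qquad
  F_w(u)\ :=\ \sum_{\ba\in\cA}z_\ba(u)\,\bb_\ba
\end{equation}
for $u\in\R^d$. The map $F_w$ parameterizes the interior of the (irrational) \emph{toric patch} of shape $(\cA,w)$; see~\cite[\S 2]{CGS}. For a rational B\'ezier triangle with barycentric coordinates $(r,s,t)$, we have $u=(\log\frac sr,\log\frac tr)$, and the multinomial coefficients are absorbed in $w$. The \emph{volume} of the patch, counted with multiplicity, is
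\[
  \vol(F_w)\ :=\ \int_{\R^d}\|\partial_1F_w\wedge\dotsb\wedge\partial_dF_w\|\,du\,.
\]
It does not depend on the parameterization. For $d=1$ it is length and for $d=2$ it is area.

\subsection{Regular Control Polytopes}
Let $\lambda\colon\cA\to\R$ be a \emph{lifting function}. The \emph{leading set} $\sigma_\lambda(u)$ consists of those $\ba\in\cA$ that maximize $\lambda(\ba)+\ba\cdot u$. Call $\lambda$ \emph{generic} if it does not agree with an affine function on any affinely dependent subset of $\cA$. The leading sets are then the faces of a triangulation $\cT_\lambda$ of $\Delta$, and each $d$-simplex $\sigma$ of $\cT_\lambda$ is the leading set at exactly one point $u_\sigma$. Triangulations of this form are \emph{regular}~\cite{DRS}. They need not use every point of $\cA$.

The \emph{control polytope} $\cB(\cT)$ of a triangulation $\cT$ consists of the simplices $\operatorname{conv}\{\bb_\ba\mid\ba\in\sigma\}$ for the faces $\sigma$ of $\cT$. To an ordered subset $\sigma=(\ba_0,\dotsc,\ba_j)$ of $\cA$ we attach the $j$-vector
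\[
  \bb_\sigma\ :=\ \tfrac1{j!}\,(\bb_{\ba_1}-\bb_{\ba_0})\wedge\dotsb\wedge(\bb_{\ba_j}-\bb_{\ba_0})
  \ \in\ {\textstyle\bigwedge^j}\R^n\,,
\]
whose norm is the $j$-dimensional volume of the corresponding control simplex. A \emph{$d$-simplex of $\cA$} is an affinely independent subset with $d{+}1$ elements. We always order it so that it is positively oriented. Sums over $\sigma\in\cT$ run over $d$-simplices, so that $\vol\cB(\cT):=\sum_{\sigma\in\cT}\|\bb_\sigma\|$.

\subsection{Two Obstructions}
The usual control net does not bound a surface, even up to a constant factor.

\begin{example}\label{Ex:quadric}
Take a quadratic B\'ezier triangle whose corner control points are $\be_1,\be_2,\be_3\in\R^3$ and whose other three control points are at the origin. All four triangles of the usual net are degenerate. With the standard weights the patch is $(r^2,s^2,t^2)$, which has positive area.
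\end{example}

Even all of the control polytopes together do not bound the crossings with a single line.

\begin{example}\label{Ex:seven}
El Hilany~\cite{EH} found a system $\sum_\ba x^\ba\bc_\ba=0$, with $\bc_\ba\in\R^2$ and five exponents $\ba\in\R^2$, that has seven non-degenerate positive solutions. Take unit weights, and control points $\bb_\ba\in\R^3$ lying above the points $\bc_\ba$. Every vertical line near the origin meets the patch at seven or more parameter values. But a triangulation with at most five vertices has at most five triangles.
\end{example}

We must therefore allow several control polytopes and average over lines. This turns out to be enough. Here is a special case of the results of Sect.~\ref{S:VD}.\medskip

\noindent{\bf Theorem.} {\it
Fix the control points of a toric surface patch. The supremum of its area over all positive weights equals the largest area of a regular control polytope.}\medskip

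In Example~\ref{Ex:quadric}, a triangulation that uses $0$, $1$, $2$, or $3$ of the edge midpoints has a control polytope of area $\sqrt3/2$, $1$, $1/2$, or $0$, respectively. Those using one midpoint are regular, so the supremum is $1$.

\section{Random Control Polytopes}\label{S:random}

An \emph{exponential variable} is a random variable with density $e^{-t}$ on $\R_>$. We write $\E$ for expectation.

\begin{definition}\label{D:random}
Let $\xi_\ba$, for $\ba\in\cA$, be independent exponential variables. The \emph{random lifting} of the weights $w$ is
\[
  \lambda(\ba)\ :=\ \log w_\ba-\log\xi_\ba\,.
\]
It is almost surely generic. We write $\cT_w$ for the regular triangulation it induces and call $\cB(\cT_w)$ the \emph{random control polytope} of the patch.
\end{definition}

For this lifting, $\sigma_\lambda(u)$ is the set of maximizers of $z_\ba(u)/\xi_\ba$.

\subsection{Whitney Forms and Ties}
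Let $z_\ba$, for $\ba\in\cA$, be any smooth positive functions with sum $1$. The \emph{Whitney form} of an ordered subset $\sigma=(\ba_0,\dotsc,\ba_j)$ is the $j$-form
\[
  \omega_\sigma(v_1,\dotsc,v_j)\ :=\
  j!\,\det\bigl(z_{\ba_i},\,dz_{\ba_i}(v_1),\dotsc,dz_{\ba_i}(v_j)\bigr)_{i=0}^j\,.
\]
Dividing row $i$ by $z_{\ba_i}$ and subtracting row $0$ from the others gives
\begin{equation}\label{E:logform}
  \omega_\sigma\ =\ j!\;z^\sigma\;
  d\log\frac{z_{\ba_1}}{z_{\ba_0}}\wedge\dotsb\wedge d\log\frac{z_{\ba_j}}{z_{\ba_0}}\,,
  \qquad\mbox{where}\quad z^\sigma:=\prod_{\ba\in\sigma}z_\ba\,.
\end{equation}
These forms play two roles. First, they express tangent elements in terms of control simplices.

\begin{lemma}\label{L:CB}
If $F=\sum_\ba z_\ba\bb_\ba$, then
\[
  dF(v_1)\wedge\dotsb\wedge dF(v_j)\ =\ \sum_\sigma\omega_\sigma(v_1,\dotsc,v_j)\,\bb_\sigma\,,
\]
where $\sigma$ runs over the subsets of $\cA$ with $j{+}1$ elements, each taken in any one order.
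\end{lemma}

\begin{proof}
In $\R\be_0\oplus\R^n$ we have $(1,F)=\sum z_\ba\cdot(1,\bb_\ba)$ and $(0,dF(v))=\sum dz_\ba(v)\cdot(1,\bb_\ba)$. Therefore
\[
  (1,F)\wedge\bigwedge_{l=1}^j(0,dF(v_l))\ =\
  \sum_\sigma\frac{\omega_\sigma(v_1,\dotsc,v_j)}{j!}\,\bigwedge_{i=0}^j(1,\bb_{\ba_i})\,.
\]
The part of $\bigwedge_i(1,\bb_{\ba_i})$ that contains $\be_0$ is $j!\,\be_0\wedge\bb_\sigma$. Now compare the parts of the two sides that contain $\be_0$.
\end{proof}

Second, they count ties. We allow several families of functions, as this is needed in Sect.~\ref{S:Descartes}. Let $M\subset\R^j$ be open, with $j\geq1$. For $i=1,\dotsc,r$, let $\{z_{i,\ba}\mid\ba\in\cA_i\}$ be a finite family of smooth positive functions on $M$ with sum $1$. Let $\sigma_i\subset\cA_i$ be an ordered subset with $j_i{+}1$ elements, where $j_1+\dotsb+j_r=j$. Define $\rho\colon M\to\R$ by
\[
  \omega_{\sigma_1}\wedge\dotsb\wedge\omega_{\sigma_r}\ =\ \rho(s)\,ds_1\wedge\dotsb\wedge ds_j\,.
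\]
Let $\xi_{i,\ba}$ be independent exponential variables. A point $s\in M$ is a \emph{tie of type $(\sigma_1,\dotsc,\sigma_r)$} if, for every $i$, the set of maximizers of $z_{i,\ba}(s)/\xi_{i,\ba}$ is exactly $\sigma_i$.

\begin{theorem}[Tie formula]\label{T:ties}
For every Borel function $h\colon M\to\R_\geq$,
\[
  \E\sum_{s}h(s)\ =\ \int_Mh(s)\,|\rho(s)|\,ds\,,
\]
where the sum is over the ties of type $(\sigma_1,\dotsc,\sigma_r)$.
\end{theorem}

The proof is in Appendix~\ref{A:ties}. Taking $h$ to be the indicator function of $\{\rho=0\}$ shows that, almost surely, $\rho$ is non-zero at every tie.

\subsection{The Patch as an Average}
Return to the functions~\eqref{E:patch}. If $\sigma$ is a $d$-simplex of $\cA$, then~\eqref{E:logform} gives $\omega_\sigma=\rho_\sigma\,du_1\wedge\dotsb\wedge du_d$, where
\begin{equation}\label{E:rho}
  \rho_\sigma(u)\ =\ (d!)^2\vol(\sigma)\,z^\sigma(u)\ >\ 0\,.
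\end{equation}
The Whitney form of an affinely dependent set vanishes. Lemma~\ref{L:CB} thus becomes
\begin{equation}\label{E:top}
  \partial_1F_w\wedge\dotsb\wedge\partial_dF_w\ =\ \sum_\sigma\rho_\sigma\,\bb_\sigma\,,
\end{equation}
summed over the $d$-simplices of $\cA$. There is one tie of type $\sigma$ if $\sigma\in\cT_w$, and there is none otherwise. By Theorem~\ref{T:ties},
\begin{equation}\label{E:prob}
  \Prob(\sigma\in\cT_w)\ =\ \int_{\R^d}\rho_\sigma(u)\,du\,.
\end{equation}

Pieces of the patch of any dimension, such as curves drawn on it, can be treated in the same way. Let $M\subset\R^j$ be open, where $1\leq j\leq d$, and let $\gamma\colon M\to\R^d$ be smooth. Set
\[
  J_\gamma\ :=\ \partial_1(F_w\circ\gamma)\wedge\dotsb\wedge\partial_j(F_w\circ\gamma)\,.
\]
Call $s\in M$ a \emph{node} of the random lifting $\lambda$ if $\sigma=\sigma_\lambda(\gamma(s))$ has exactly $j{+}1$ elements. Almost surely $\gamma^*\omega_\sigma$ is non-zero at each node. Order $\sigma$ to make it positive there, and put $\bb(s):=\bb_\sigma$. Each node thus selects an oriented $j$-face of $\cB(\cT_w)$. When $j=1$, these are the edges traversed by the leading control point as one moves along $\gamma$.

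\begin{theorem}\label{T:average}
For every compact set $U\subset M$,
\[
  \int_UJ_\gamma(s)\,ds\ =\ \E\sum_{\text{\rm nodes }s\in U}\bb(s)\,.
\]
If $\Phi\colon\bigwedge^j\R^n\to\R_\geq$ is convex and positively homogeneous of degree one, then for every Borel set $U\subset M$,
\[
  \int_U\Phi(J_\gamma(s))\,ds\ \leq\ \E\sum_{\text{\rm nodes }s\in U}\Phi(\bb(s))\,.
\]
\end{theorem}

\begin{proof}
Fix an order on each subset $\sigma$ with $j{+}1$ elements. Write $\gamma^*\omega_\sigma=q_\sigma\,ds_1\wedge\dotsb\wedge ds_j$ and $\epsilon_\sigma:=\sign q_\sigma$. By Lemma~\ref{L:CB},
\[
  J_\gamma\ =\ \sum_\sigma|q_\sigma|\,\epsilon_\sigma\bb_\sigma\,,
  \qquad\mbox{and so}\qquad
  \Phi(J_\gamma)\ \leq\ \sum_\sigma|q_\sigma|\,\Phi(\epsilon_\sigma\bb_\sigma)\,.
\]
The nodes with leading set $\sigma$ are the ties of type $\sigma$ for the functions $z_\ba\circ\gamma$, and at such a node $\bb(s)=\epsilon_\sigma(s)\bb_\sigma$. Integrate over $U$, and apply Theorem~\ref{T:ties} to the indicator functions of the sets $U\cap\{\epsilon_\sigma=\pm1\}$.
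\end{proof}

\begin{example}
For the polynomial quadratic B\'ezier curve, $\cA=\{0,1,2\}$ and $w=(1,2,1)$. In the usual parameter $t$ we have $du=dt/(t(1-t))$. By~\eqref{E:prob}, the chord $\{0,2\}$ has probability $2\int_0^1t(1-t)\,dt=\frac13$. So the length of the curve is at most $\frac13$ of the length of its chord plus $\frac23$ of the length of its control polygon.
\end{example}

\section{Variation Diminishing}\label{S:VD}

The sharpness of all our bounds will come from a local form of the toric degenerations of~\cite[\S 4]{CGS}.

\begin{lemma}\label{L:degen}
Let $\lambda$ be a lifting function, let $u_0\in\R^d$, and set $\sigma:=\sigma_\lambda(u_0)$. Take the weights $w_\ba=e^{\tau\lambda(\ba)}$. As $\tau\to\infty$, the function $v\mapsto z_\ba(\tau u_0+v)$ tends to $e^{\ba\cdot v}/\sum_{\ba'\in\sigma}e^{\ba'\cdot v}$ if $\ba\in\sigma$, and to $0$ otherwise. The functions and their first derivatives converge uniformly on bounded sets.
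\end{lemma}

\begin{proof}
Let $m$ be the maximum of $\lambda(\ba)+\ba\cdot u_0$, and put $\delta_\ba:=m-\lambda(\ba)-\ba\cdot u_0$. This is zero on $\sigma$ and positive elsewhere. The values $z_\ba(\tau u_0+v)$ are proportional to $e^{-\tau\delta_\ba}e^{\ba\cdot v}$, which gives their convergence. The derivatives converge because $\nabla z_\ba=z_\ba\cdot(\ba-\sum_{\ba'}z_{\ba'}\ba')$.
\end{proof}

\subsection{Volume, Crossings, and Folds}
Let $\Phi\colon\bigwedge^d\R^n\to\R_\geq$ be convex and positively homogeneous of degree one. Define
\[
  \Phi(F_w)\ :=\ \int_{\R^d}\Phi(\partial_1F_w\wedge\dotsb\wedge\partial_dF_w)\,du\,,
  \qquad
  \Phi(\cB(\cT))\ :=\ \sum_{\sigma\in\cT}\Phi(\bb_\sigma)\,.
\]

\begin{theorem}\label{T:main}
For all weights $w$, we have $\Phi(F_w)\leq\E\,\Phi(\cB(\cT_w))$. Moreover,
\[
  \sup_{w\in\R^\cA_>}\Phi(F_w)\ =\ \max_{\cT\text{ \rm regular}}\Phi(\cB(\cT))\,.
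\]
\end{theorem}

\begin{proof}
The first statement is Theorem~\ref{T:average} with $\gamma$ the identity. Since $\cT_w$ is regular, the supremum is at most the maximum.

For the reverse inequality, let $\cT=\cT_\lambda$ be regular and take $w_\ba=e^{\tau\lambda(\ba)}$. Fix $R>0$. For large $\tau$, the balls of radius $R$ about the points $\tau u_\sigma$, for $\sigma\in\cT$, are disjoint. By Lemma~\ref{L:degen}, the map $v\mapsto F_w(\tau u_\sigma+v)$ converges in $C^1$ on $\{\|v\|\leq R\}$ to the patch with exponents $\sigma$ and unit weights. Apply~\eqref{E:top} and~\eqref{E:prob} with $\sigma$ in place of $\cA$. They show that the limit has tangent element $p_\sigma(v)\bb_\sigma$, where $p_\sigma>0$ and $\int_{\R^d} p_\sigma=1$. As $\Phi$ is continuous and non-negative,
\[
  \liminf_{\tau\to\infty}\Phi(F_w)\ \geq\ \sum_{\sigma\in\cT}\Phi(\bb_\sigma)\int_{\|v\|\leq R}p_\sigma(v)\,dv\,.
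\]
Now let $R\to\infty$.
\end{proof}

\begin{corollary}\label{C:volume}
The supremum of $\vol(F_w)$ over all weights is the largest volume of a regular control polytope. For each $w$ we have $\vol(F_w)\leq\E\vol\cB(\cT_w)$, with equality if and only if the $d$-vectors $\bb_\sigma$ of all $d$-simplices of $\cA$ lie on one closed ray from the origin.
\end{corollary}

\begin{proof}
Let $\Phi$ be the Euclidean norm. By~\eqref{E:top} and~\eqref{E:prob}, the difference of the two sides of the inequality is the integral of $\sum\rho_\sigma\|\bb_\sigma\|-\|\sum\rho_\sigma\bb_\sigma\|$. Every $\rho_\sigma$ is positive, so the last claim is the case of equality in the triangle inequality.
\end{proof}

When $n=d$ and some $\bb_\sigma$ is non-zero, the condition for equality says exactly that $\cA$ and $\cB$ are \emph{compatible} in the sense of~\cite[\S 3]{CGS}. Theorem~\ref{T:main} also measures how much incompatible control points can fold a patch. For $n=d$, identify $\bigwedge^d\R^d$ with $\R$ and take $\Phi(t)=\max(-t,0)$. Then $\Phi(F_w)$ is the volume of the part of the patch that is turned over. Its supremum is the largest total volume of inverted simplices in a regular control polytope.

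We next count crossings. The fibers of a linear surjection $\pi\colon\R^n\to\R^d$ are parallel flats. For a surface in $\R^3$, they are lines. Given $y\in\R^d$, let $N_w(y)$ be the number of $u$ with $F_w(u)\in\pi^{-1}(y)$. Let $N_\cT(y)$ be the number of $d$-simplices of $\cT$ whose control simplex meets $\pi^{-1}(y)$.

\begin{corollary}[Variation diminishing property]\label{C:cross}
For every $\pi$ and all weights $w$,
\[
  \int_{\R^d}N_w(y)\,dy\ \leq\ \E\int_{\R^d}N_{\cT_w}(y)\,dy\ \leq\
  \max_{\cT\text{ \rm regular}}\int_{\R^d}N_\cT(y)\,dy\,.
\]
The last term is the supremum of the first over all weights.
\end{corollary}

\begin{proof}
Take $\Phi=|\bigwedge^d\pi|$. Then $\Phi(F_w)=\int N_w$ by the area formula~\eqref{E:area}, and $\Phi(\bb_\sigma)$ is the volume of the projected control simplex.
\end{proof}

\begin{remark}
The word ``regular'' cannot be dropped from Theorem~\ref{T:main}. Let $\cT$ be a planar triangulation that uses all of $\cA$ and is not regular~\cite{DRS}. Perturb a regular simplex in $\R^\cA$ to get control points whose distance is $1+\epsilon$ along the edges of $\cT$ and $1$ otherwise. For small $\epsilon>0$, a control triangle has the largest possible area exactly when all three of its edges are in $\cT$. Every other triangulation has either fewer triangles than $\cT$, or as many triangles and an edge outside $\cT$. Thus $\vol\cB(\cT)$ is strictly larger than $\sup_w\vol(F_w)$.
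\end{remark}

\subsection{Energies}
To model a deformation, one represents a solid and a map on it with the same blending functions. Let $\cC=\{\bc_\ba\mid\ba\in\cA\}\subset\R^d$ be control points for the solid. We assume that $\cC$ is \emph{strictly compatible} with $\cA$, meaning that the signed volume $\bc_\sigma$ is positive for every $d$-simplex $\sigma$ of $\cA$. The map $G_w:=\sum z_\ba\bc_\ba$ has positive Jacobian by~\eqref{E:top}, and it is injective on $\R^d$ by~\cite[\S 3]{CGS}. So it is a diffeomorphism onto an open set $\Omega_w$, and we may define
\[
  f_w\ :=\ F_w\circ G_w^{-1}\ \colon\ \Omega_w\longrightarrow\R^n\,.
\]
When $\cC=\cA$, this is the parameterization of the patch with linear precision. With the standard weights on a simplex or a box, it is then the usual Bernstein polynomial.

For a $d$-simplex $\sigma$, let $L_\sigma\in\R^{n\times d}$ be the linear part of the affine map that sends $\bc_\ba$ to $\bb_\ba$ for each $\ba\in\sigma$. A continuous function $W\colon\R^{n\times d}\to\R$ is \emph{rank-one convex} if it is convex along every line whose direction is a matrix of rank one. This class contains all convex functions, such as the integrands of total variation and Dirichlet energy. It also contains the finite polyconvex and quasiconvex energies of nonlinear elasticity~\cite{Da}.

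\begin{proposition}\label{P:rank}
If $W$ is rank-one convex, then for every $u\in\R^d$,
\[
  W\bigl(Df_w(G_w(u))\bigr)\,\det DG_w(u)\ \leq\ \sum_\sigma\rho_\sigma(u)\,\bc_\sigma\,W(L_\sigma)\,,
\]
summed over the $d$-simplices of $\cA$.
\end{proposition}

This is proved in Appendix~\ref{A:rank}. Let $W(\cT):=\sum_{\sigma\in\cT}\bc_\sigma W(L_\sigma)$ be the energy of the piecewise linear interpolant on $\cT$.

\begin{theorem}\label{T:energy}
Let $W\geq0$ be rank-one convex. Then $\int_{\Omega_w}W(Df_w)\leq\E\,W(\cT_w)$ for all weights $w$, and
\[
  \sup_{w\in\R^\cA_>}\int_{\Omega_w}W(Df_w)\ =\ \max_{\cT\text{ \rm regular}}W(\cT)\,.
\]
\end{theorem}

\begin{proof}
Integrating Proposition~\ref{P:rank} over $\R^d$ and using~\eqref{E:prob} gives the first inequality. For sharpness, take the weights and the disjoint balls from the proof of Theorem~\ref{T:main}. On the ball about $\tau u_\sigma$, both $F_w$ and $G_w$ converge in $C^1$ to patches with exponents $\sigma$. So $\det DG_w$ converges uniformly to $p_\sigma\bc_\sigma>0$, and $DF_w\,(DG_w)^{-1}$ converges uniformly to $L_\sigma$. The contribution of this ball to the energy therefore tends to $\bc_\sigma W(L_\sigma)\int_{\|v\|\leq R}p_\sigma$. Sum over $\sigma\in\cT$ and let $R\to\infty$.
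\end{proof}

\section{Descartes' Rule on Average}\label{S:Descartes}

For $i=1,\dotsc,d$, let $\cA_i\subset\R^d$ be a finite set, divided into non-empty parts $\cA_i^+$ and $\cA_i^-$. A system with these exponents and signs has the form $P_i-Q_i=0$ for $i=1,\dotsc,d$, where
\[
  P_i(x)\ =\ \sum_{\ba\in\cA_i^+}w_{i,\ba}\,x^\ba\,,\qquad
  Q_i(x)\ =\ \sum_{\ba\in\cA_i^-}w_{i,\ba}\,x^\ba\,,\qquad w_{i,\ba}>0\,.
\]

\subsection{The Itenberg--Roy Number}
Let $\lambda=(\lambda_1,\dotsc,\lambda_d)$ consist of a lifting function on each $\cA_i$. A point $u\in\R^d$ is \emph{alternating} if each leading set $\sigma_{\lambda_i}(u)$ is a pair $\{\ba_i^-,\ba_i^+\}$ with $\ba_i^\pm\in\cA_i^\pm$, and
\begin{equation}\label{E:det}
  \det(\ba_1^+-\ba_1^-,\dotsc,\ba_d^+-\ba_d^-)\ \neq\ 0\,.
\end{equation}
Its \emph{sign} is the sign of this determinant. Each choice of pairs gives at most one alternating point. These points are dual to the alternating mixed cells of the subdivision induced by $\lambda$.

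\begin{definition}
The \emph{Itenberg--Roy number} $\nu$ of the signed sets $\cA_1,\dotsc,\cA_d$ is the largest number of alternating points of any $\lambda$.
\end{definition}

Alternating points persist under small changes of $\lambda$, so generic liftings give the same maximum. When $d=1$, the number $\nu$ counts the sign changes of the coefficients. Viro's patchworking, as extended by Sturmfels~\cite{St}, produces systems with $\nu$ non-degenerate positive solutions. The conjecture of~\cite{IR}, refuted in~\cite{LW}, was that there are never more.

For $y\in(0,1)^d$, let $N(y)$ be the number of solutions $x\in\R^d_>$ of
\begin{equation}\label{E:system}
  (1-y_i)P_i(x)-y_iQ_i(x)\ =\ 0\,,\qquad i=1,\dotsc,d\,.
\end{equation}
All of these systems have the given exponents and signs. For a Borel set $U\subset\R^d$, let $N^+(y,U)$ and $N^-(y,U)$ count the solutions with $\log x\in U$ at which the Jacobian is positive and negative, respectively.

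Let $\lambda_1,\dotsc,\lambda_d$ be independent random liftings of the coefficients $w_{i,\ba}$, as in Definition~\ref{D:random}. Let $V^+(U)$ and $V^-(U)$ count their alternating points in $U$ of each sign.

\begin{theorem}\label{T:Descartes}
For every choice of coefficients and every Borel set $U\subset\R^d$,
\begin{equation}\label{E:BF}
  \E\,V^+(U)-\int N^+(y,U)\,dy\ =\ \E\,V^-(U)-\int N^-(y,U)\,dy\ \geq\ 0\,,
\end{equation}
where the integrals are over $(0,1)^d$. Moreover,
\[
  \sup_{w}\ \int_{(0,1)^d}N(y)\,dy\ =\ \nu\,,
\]
the supremum being over all positive coefficients $w_{i,\ba}$.
\end{theorem}

In the rules of Descartes and Budan--Fourier, the bound exceeds the number of roots by an even number. Formula~\eqref{E:BF} is the averaged analog. In every region, the excess is shared equally between the two orientations.

\begin{proof}
Put $x=e^u$ and $z_{i,\ba}(u):=w_{i,\ba}x^\ba/(P_i+Q_i)$. Define $\Psi\colon\R^d\to(0,1)^d$ by
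\[
  \Psi_i\ :=\ \frac{P_i}{P_i+Q_i}\ =\ \sum_{\ba\in\cA_i^+}z_{i,\ba}\,.
\]
The left side of~\eqref{E:system} is $(P_i+Q_i)(\Psi_i-y_i)$. So the solutions correspond to the points of $\Psi^{-1}(y)$, and the Jacobian at a solution has the sign of $J:=\det D\Psi$. Write $t_\pm:=\max(\pm t,0)$. The area formula~\eqref{E:area} gives
\begin{equation}\label{E:NJ}
  \int N^\pm(y,U)\,dy\ =\ \int_UJ_\pm\,du\,,\qquad
  \int N(y)\,dy\ =\ \int_{\R^d}|J|\,du\,.
\end{equation}

Since $1-\Psi_i$ is the sum of the $z_{i,\ba}$ over $\cA_i^-$, we have
\[
  d\Psi_i\ =\ (1-\Psi_i)\,d\Psi_i-\Psi_i\,d(1-\Psi_i)\ =\
  \sum_{\ba^-\in\cA_i^-}\ \sum_{\ba^+\in\cA_i^+}\omega_{(\ba^-,\ba^+)}\,.
\]
Let $\kappa$ range over all choices of a pair $(\ba_i^-,\ba_i^+)$ for each $i$. Let $\rho_\kappa\,du_1\wedge\dotsb\wedge du_d$ be the wedge product of the Whitney forms of these pairs. Then $J=\sum_\kappa\rho_\kappa$. By~\eqref{E:logform}, $\rho_\kappa$ is a positive function times the determinant in~\eqref{E:det}. When that determinant is non-zero, the ties of type $\kappa$ are the alternating points with these pairs. Theorem~\ref{T:ties} therefore gives
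\[
  \E\,V^\pm(U)\ =\ \int_U\sum_\kappa(\rho_\kappa)_\pm\,du\,,
\]
and these numbers are at most $\nu$. At every point,
\[
  \sum_\kappa(\rho_\kappa)_+-J_+\ =\ \sum_\kappa(\rho_\kappa)_--J_-\ \geq\ 0\,.
\]
Integrating proves~\eqref{E:BF}. Taking $U=\R^d$ and adding the two inequalities gives
\[
  \int N(y)\,dy\ \leq\ \E\,\bigl(V^+(\R^d)+V^-(\R^d)\bigr)\ \leq\ \nu\,.
\]

For sharpness, choose liftings with $\nu$ alternating points and set $w_{i,\ba}=e^{\tau\lambda_i(\ba)}$. Let $u_0$ be one of these points. By Lemma~\ref{L:degen}, the map $v\mapsto\Psi(\tau u_0+v)$ converges in $C^1$ on bounded sets to the map with coordinates
\[
  1/\bigl(1+e^{-(\ba_i^+-\ba_i^-)\cdot v}\bigr)\,,\qquad i=1,\dotsc,d\,.
\]
By~\eqref{E:det}, this is a diffeomorphism of $\R^d$ onto $(0,1)^d$. Given $\epsilon>0$, there is thus a radius $R$ such that, for all large $\tau$, the integral of $|J|$ over the ball of radius $R$ about $\tau u_0$ exceeds $1-\epsilon$. The $\nu$ balls are disjoint for large $\tau$, so~\eqref{E:NJ} gives $\int N\geq(1-\epsilon)\nu$.
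\end{proof}

\subsection{Counterexamples Are Fragile}
Every violation of the Itenberg--Roy bound disappears under a bounded rescaling. The bound on the rescaling depends on the exponents only through $\nu$.

\begin{corollary}\label{C:robust}
Let $K>1$. Suppose that the system $P_i=t_iQ_i$, $i=1,\dotsc,d$, has at least $m$ positive solutions for all $t\in[1/K,K]^d$. Then
\[
  m\ \leq\ \Bigl(\frac{K+1}{K-1}\Bigr)^d\,\nu\,.
\]
If $K\geq2d(\nu+1)$, then $m\leq\nu$.
\end{corollary}

\begin{proof}
Under $t_i=y_i/(1-y_i)$, these systems correspond to a set of $y$ of measure $\mu:=(\frac{K-1}{K+1})^d$. Theorem~\ref{T:Descartes} gives $m\mu\leq\nu$. If $K\geq2d(\nu+1)$, then $\mu\geq1-\frac{2d}{K+1}>\frac{\nu}{\nu+1}$, which excludes $m\geq\nu+1$.
\end{proof}

\begin{remark}
Bihan~\cite{Bi16} proved that tropical hypersurfaces with supports $\cA_1,\dotsc,\cA_d$ have at most $\prod_i(\#\cA_i-1)$ transversal intersection points. This product, which is the bound once conjectured by Kushnirenko, is therefore at least $\nu$. So it too bounds the average in Theorem~\ref{T:Descartes}.
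\end{remark}

\appendix
\section{Proof of the Tie Formula}\label{A:ties}

We use the area formula~\cite[3.2.5]{Fe}. If $M\subset\R^j$ is open, $\Theta\colon M\to\R^j$ is smooth, and $H\colon M\to\R_\geq$ is Borel, then
\begin{equation}\label{E:area}
  \int_{\R^j}\ \sum_{s\in\Theta^{-1}(\eta)}H(s)\,d\eta\ =\ \int_MH(s)\,|\det D\Theta(s)|\,ds\,.
\end{equation}

\noindent{\bf Theorem~\ref{T:ties}.} {\it
For every Borel function $h\colon M\to\R_\geq$, the expected sum of $h$ over the ties of type $(\sigma_1,\dotsc,\sigma_r)$ is $\int_Mh\,|\rho|\,ds$.}

\begin{proof}
Denote the first element of $\sigma_i$ by the index $0$, and let $\sigma_i'$ consist of its other $j_i$ elements. Let $\Theta\colon M\to\R^j$ have the coordinates $\log(z_{i,\ba}/z_{i,0})$, for $i=1,\dotsc,r$ and $\ba\in\sigma_i'$. By~\eqref{E:logform},
\begin{equation}\label{E:rhoTheta}
  |\rho|\ =\ |\det D\Theta|\ \prod_{i=1}^r\Bigl(j_i!\prod_{\ba\in\sigma_i}z_{i,\ba}\Bigr)\,.
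\end{equation}
Change variables by putting $t_i:=\xi_{i,0}$ and $\eta_{i,\ba}:=\log(\xi_{i,\ba}/t_i)$ for $\ba\in\sigma_i'$. The joint density of $(t,\eta)$ is
\[
  \prod_{i=1}^r\Bigl(e^{-t_i}\prod_{\ba\in\sigma_i'}t_ie^{\eta_{i,\ba}}\exp(-t_ie^{\eta_{i,\ba}})\Bigr)\,,
\]
and the remaining variables $\xi_{i,\ba}$ are independent of $(t,\eta)$. A point $s$ is a tie exactly when $\Theta(s)=\eta$ and
\begin{equation}\label{E:losers}
  \xi_{i,\ba}\ >\ t_i\,z_{i,\ba}(s)/z_{i,0}(s)\qquad\mbox{for all $i$ and all $\ba\notin\sigma_i$}\,.
\end{equation}

All integrands are non-negative, so we may integrate in any order. First integrate over $\eta$ using~\eqref{E:area}. This replaces $e^{\eta_{i,\ba}}$ by $z_{i,\ba}(s)/z_{i,0}(s)$. Next integrate over the variables $\xi_{i,\ba}$ in~\eqref{E:losers}, each of which contributes a factor $\exp(-t_iz_{i,\ba}/z_{i,0})$. Since $\sum_\ba z_{i,\ba}=1$, the exponential factors with index $i$ multiply to $\exp(-t_i/z_{i,0})$. The expected sum is thus
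\[
  \int_Mh\,|\det D\Theta|\ \prod_{i=1}^r
  \Bigl(\ \prod_{\ba\in\sigma_i'}\frac{z_{i,\ba}}{z_{i,0}}\ \cdot\int_0^\infty t^{j_i}e^{-t/z_{i,0}}\,dt\Bigr)\,ds\,.
\]
The inner integral equals $j_i!\,z_{i,0}^{j_i+1}$. By~\eqref{E:rhoTheta}, the integrand is $h\,|\rho|$.
\end{proof}

\section{Rank-One Convexity}\label{A:rank}

\noindent{\bf Proposition~\ref{P:rank}.} {\it
If $W$ is rank-one convex, then for every $u\in\R^d$,
\[
  W\bigl(Df_w(G_w(u))\bigr)\,\det DG_w(u)\ \leq\ \sum_\sigma\rho_\sigma(u)\,\bc_\sigma\,W(L_\sigma)\,.
\]}

\begin{proof}
Write $\hat\ba:=(1,\ba)$ and $\hat\bc_\ba:=(1,\bc_\ba)$ as column vectors. For an arbitrary point $z\in\R^\cA_>$, set
\[
  S(z)\ :=\ \sum_\ba z_\ba\,\hat\bc_\ba\hat\ba^T
  \qquad\mbox{and}\qquad
  Y(z)\ :=\ \sum_\ba z_\ba\,\bb_\ba\hat\ba^T\,.
\]
By the Cauchy--Binet formula, $\det S(z)=\sum_\sigma m_\sigma z^\sigma$. The sum is over the $d$-simplices of $\cA$, and $m_\sigma:=(d!)^2\vol(\sigma)\,\bc_\sigma$ is positive. Let $X(z):=Y(z)S(z)^{-1}$, and let $L(z)$ consist of its last $d$ columns.

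By Cramer's rule, each entry of $\det S(z)\cdot X(z)$ is the determinant of $S(z)$ with one row replaced by a row of $Y(z)$. Expand this by the Cauchy--Binet formula, and apply Cramer's rule to each $\sigma$. We obtain
\begin{equation}\label{E:Jacobi}
  L(z)\ =\ \sum_\sigma\theta_\sigma(z)\,L_\sigma\,,
  \qquad\mbox{where}\quad\theta_\sigma(z):=\frac{m_\sigma z^\sigma}{\det S(z)}\,.
\end{equation}
When $\cC=\cA$, this is Jacobi's formula for a least squares solution; see~\cite{BT}.

Suppose for the moment that $z=z(u)$. The definition of $X$ says that $\sum_\ba z_\ba(\bb_\ba-X\hat\bc_\ba)\hat\ba^T=0$. The derivative $\partial_iz_\ba$ is $z_\ba$ times a linear function of $\hat\ba$, so $\sum_\ba\partial_iz_\ba\,(\bb_\ba-X\hat\bc_\ba)=0$. That is, $\partial_iF_w=L\,\partial_iG_w$, and therefore $Df_w(G_w(u))=L(z)$. By~\eqref{E:rho} and~\eqref{E:top}, we also have $\rho_\sigma\bc_\sigma=m_\sigma z^\sigma$ and $\det DG_w=\det S(z)$. It thus suffices to show that
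\[
  \Gamma(z)\ :=\ W(L(z))-\sum_\sigma\theta_\sigma(z)\,W(L_\sigma)\ \leq\ 0
  \qquad\mbox{for all }z\in\R^\cA_>\,.
\]

We claim that $\Gamma$ attains its maximum over any compact coordinate box in $\R^\cA_>$ at a vertex. Add $t$ to a single coordinate $z_\ba$, keeping it positive, and write $S_t,X_t,L_t,\Gamma_t$ for the resulting values. With $k:=\hat\ba^TS_0^{-1}\hat\bc_\ba$, the Sherman--Morrison formula gives
\[
  \det S_t=(1+kt)\det S_0\,,\qquad
  X_t=X_0+\frac{t}{1+kt}\,(\bb_\ba-X_0\hat\bc_\ba)\,\hat\ba^TS_0^{-1}\,.
\]
The matrix added to $X_0$ has rank at most one. So $W(L_t)=g(t/(1+kt))$ for a convex function $g$ of one variable. The function $(p,q)\mapsto q\,g(p/q)$ is convex for $q>0$, and hence $\det S_t\cdot W(L_t)$ is convex in $t$. Each monomial $z^\sigma$ is affine in $t$. It follows that $\det S_t\cdot(\Gamma_t-c)$ is convex in $t$ for every constant $c$. The sublevel sets of $\Gamma_t$ are therefore intervals. Moving one coordinate at a time proves the claim.

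Number the points of $\cA$ as $\ba_1,\dotsc,\ba_\ell$. A given $z$ lies in the box
\[
  R^{-2^i}\ \leq\ z_{\ba_i}\ \leq\ R^{2^i}\,,\qquad i=1,\dotsc,\ell\,,
\]
for all large $R$. A vertex of this box has coordinates $R^{\epsilon_i2^i}$ for some signs $\epsilon_i$. Fix these signs. A non-empty signed sum of distinct powers of two is non-zero, so at the vertex the monomials $z^\sigma$ are distinct powers of $R$. As $R\to\infty$, one $\theta_\sigma$ therefore tends to $1$ and the others tend to $0$. By~\eqref{E:Jacobi} and the continuity of $W$, the value of $\Gamma$ at the vertex tends to $0$. There are finitely many choices of signs, so $\Gamma(z)\leq0$.
\end{proof}

\end{document}
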